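\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{On canonical covers of sofic shifts over groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper shows that over a virtually free group every factor code between sofic shifts gives rise to a cover to which conjugacies lift uniquely. For the integers this means that Thomsen's passage from weakly to strongly canonical covers can be made without a right-resolving hypothesis. It is also shown that the class of groups is optimal: over every other finitely generated group, for example $\mathbb Z^2$, there is a strongly irreducible sofic shift with no cover to which all its automorphisms lift.
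\end{abstract}
\maketitle

\section{Introduction}

A sofic shift $Y$ over a finitely generated group $\Gamma$ is the image of a subshift of finite type $X$ under a sliding block code, and any such code $\pi:X\to Y$ is called a cover of $Y$. The definition does not single out a particular cover, so one looks for a choice that respects conjugacy. Following Thomsen, \cite{Th1}, a rule assigning a cover $\pi_Y:X_Y\to Y$ to each sofic shift is \emph{weakly canonical} when every conjugacy $\psi:Y\to Z$ can be completed to a commuting diagram
\[
\xymatrix{X_Y\ar[d]_{\pi_Y}\ar[r]^{\tilde\psi}&X_Z\ar[d]^{\pi_Z}\\ Y\ar[r]_\psi&Z}
\]
by a conjugacy $\tilde\psi$. It is \emph{strongly canonical} when $\tilde\psi$ is also unique.

For $\Gamma=\mathbb Z$, Krieger proved that his future cover is strongly canonical, \cite{Kr1}, \cite{Kr2}. The main result of \cite{Th1}, Theorem 4.6, produces further examples. It associates to each right-resolving presentation $G$ a new presentation $G'$, such that a conjugacy which lifts to the given presentations lifts uniquely to the new ones. Theorem 5.1 of \cite{Th2} does the same for a subgraph $\underline G$ of the subset construction. Both theorems assume that the presentation is right-resolving and that the group is $\mathbb Z$.

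Here we remove the first assumption and determine exactly how far the second can be relaxed. Theorem \ref{main1} associates to an arbitrary factor code between sofic shifts over a virtually free group a cover with the unique lifting property. The code need not be resolving or finite-to-one, its domain need not be of finite type, and the lift is unique among all homeomorphisms. The cover is not Thomsen's $G'$, but it carries the same record of the fibres. A one-sided version gives precisely $\underline G$, now for any presentation $G$. In the other direction, Theorem \ref{main2} gives, over every finitely generated group which is not virtually free, a strongly irreducible sofic shift without even a weakly canonical cover. Together they show that \emph{the sofic shifts over a finitely generated group have canonical covers, in either sense, if and only if the group is virtually free}; see Theorem \ref{main3}.

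Several ingredients have predecessors. Our cover is a Stone space, a point of view on Krieger's cover which is familiar from operator algebras, cf. \cite{C} and \cite{BHL}. Its states are relatives of the extender sets of \cite{KM}, and Fischer covers for shifts on rooted trees appear in \cite{AB}. The negative result uses two different obstructions. For inaccessible groups it is a cut-and-paste count, of the kind commonly used to prove non-soficity. For one-ended groups it is a diagonal argument. This rests on a gap in computational complexity between subshifts of finite type and sofic shifts, of the type found for $\mathbb Z^2$ by Jeandel and Vanier, \cite{JV}. Drawing grids along the rays of an end goes back to Halin, \cite{H}, and was used by Kuske and Lohrey, \cite{KL}, to characterize virtually free groups by the decidability of monadic logic.

\section{Strongly canonical covers from arbitrary factor codes}

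\subsection{Setup and notation}

Fix a finite generating set $S=S^{-1}$ of $\Gamma$ with $1\notin S$. The Cayley graph has edges $\{g,gs\}$, $s\in S$, and $B(g,r)$ denotes the closed ball of radius $r$ around $g$. For $U\subseteq\Gamma$ we write $U^c=\Gamma\setminus U$, and $\partial U$ is the set of elements of $U$ with a neighbour in $U^c$.

For a finite set $A$ the group acts on $A^\Gamma$ by $(gx)_h=x_{g^{-1}h}$. A subshift is a non-empty closed invariant subset. It is an SFT when it is defined by the translates of finitely many conditions, each involving finitely many coordinates. A sliding block code is a continuous equivariant map, and it has \emph{radius} $r$ when the output at $g$ depends only on the input in $B(g,r)$. A factor code is a surjective sliding block code. A subshift $Y$ is \emph{strongly irreducible} when there is an $r$ such that for all $y,y'\in Y$ and all $P,P'\subseteq\Gamma$ at distance more than $r$, some element of $Y$ agrees with $y$ on $P$ and with $y'$ on $P'$.

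By passing to a higher block presentation of its domain, any code can be given radius $0$. The domain of a cover can at the same time be made \emph{nearest neighbour}, that is, defined by conditions $(x_g,x_{gs})\in A_s$ for certain sets $A_s\subseteq A^2$. In a nearest neighbour SFT $X$ one can \emph{splice}: if $x,x'\in X$ agree on $\partial U$, then the configuration equal to $x$ on $U$ and to $x'$ on $U^c$ is in $X$.

\subsection{Algebras generated by closed sets}

Let $Y$ be a subshift and $\mathcal A$ a $\Gamma$-invariant Boolean algebra of subsets of $Y$ which contains the clopen sets. Let $\Omega(\mathcal A)$ be its Stone space, with the induced action of $\Gamma$. The inclusion of the clopen sets gives a continuous equivariant map $\hat\pi:\Omega(\mathcal A)\to Y$. Sending a point to its principal ultrafilter gives an equivariant map $\alpha:Y\to\Omega(\mathcal A)$ with dense range, and $\hat\pi\circ\alpha=\id_Y$. The map $\alpha$ is usually not continuous.

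\begin{lemma}\label{rigid}
Assume that $\mathcal A$ is generated by closed subsets of $Y$. Let $\psi:Y\to Z$ be a conjugacy and set $\mathcal A'=\psi(\mathcal A)$. There is exactly one homeomorphism $\hat\psi:\Omega(\mathcal A)\to\Omega(\mathcal A')$ with $\hat\pi'\circ\hat\psi=\psi\circ\hat\pi$. It is equivariant, and $\hat\psi\circ\alpha=\alpha'\circ\psi$.
\end{lemma}
\begin{proof}
The homeomorphism induced by $\psi:\mathcal A\to\mathcal A'$ has the stated properties. By Stone duality, any other solution differs from it by an automorphism $\theta$ of $\mathcal A$ which fixes every clopen set. Let $D\in\mathcal A$ be closed. Then $\theta(D)\subseteq\theta(K)=K$ for every clopen $K\supseteq D$, so $\theta(D)\subseteq D$. The same holds for $\theta^{-1}$, and hence $\theta(D)=D$. Since such sets generate $\mathcal A$, we get $\theta=\id$.
\end{proof}

\subsection{The cover associated with a factor code}

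Let $\pi:X\to Y$ be a factor code. For $U\subseteq\Gamma$ with $\partial U$ finite and a clopen set $K\subseteq X$, set
\[
[U,K]=\{y\in Y:\ \pi(x)|_U=y|_U\text{ for some }x\in K\}.
\]
This set is closed by compactness, and $g[U,K]=[gU,gK]$. Let $\mathcal A_\pi$ be the Boolean algebra generated by these sets and the clopen subsets of $Y$, and put $\hat X=\Omega(\mathcal A_\pi)$.

\begin{lemma}\label{invariance}
Let $\pi:X\to Y$ and $\pi':X'\to Z$ be factor codes, and let $\phi:X\to X'$ and $\psi:Y\to Z$ be conjugacies with $\pi'\circ\phi=\psi\circ\pi$. Then $\psi(\mathcal A_\pi)=\mathcal A_{\pi'}$.
\end{lemma}
\begin{proof}
Let $r$ be a radius for both $\psi$ and $\psi^{-1}$, and consider a generator $[V,K']$ of $\mathcal A_{\pi'}$. Set
\[
U=\{g:B(g,r)\subseteq V\},\qquad P=V\setminus\{g:B(g,r)\subseteq U\}.
\]
Then $P$ and $\partial U$ are finite. For $y,y'\in Y$ we have $\psi(y)|_V=\psi(y')|_V$ if and only if $y|_U=y'|_U$ and $\psi(y)|_P=\psi(y')|_P$. For a pattern $p$ on $P$ let $Y_p=\{y\in Y:\psi(y)|_P=p\}$. It follows that
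\[
\psi^{-1}([V,K'])=\bigcup_p\Big(Y_p\cap\big[U,\ \phi^{-1}(K')\cap\pi^{-1}(Y_p)\big]\Big)\in\mathcal A_\pi .
\]
Thus $\mathcal A_{\pi'}\subseteq\psi(\mathcal A_\pi)$, and the other inclusion is symmetric.
\end{proof}

For the next three lemmas we assume that $X$ is sofic and that $\Gamma$ is infinite and virtually free. By Lemma \ref{invariance} we may take $\pi$ of radius $0$. Write $\Gamma=FQ$, where $F$ is a free subgroup of finite index and $Q\ni1$ is a transversal. Let $T$ be the Cayley tree of $F$ for a free basis. Deleting an edge from $T$ leaves two components $T_1,T_2$, and we call $T_1Q$ and $T_2Q$ the \emph{branches} of that edge. They are complementary and have finite boundary. For a branch $U$ and $y\in Y$ set
\[
\lambda_U(y)=\{x|_{U^c}:\ x\in X,\ \pi(x)|_U=y|_U\}.
\]
This compact set depends only on $y|_U$.

\begin{lemma}\label{levels}
Each $\lambda_U$ takes finitely many values. The algebra $\mathcal A_\pi$ is generated by the clopen sets and the level sets of the functions $\lambda_U$.
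\end{lemma}
\begin{proof}
Let $\rho:\tilde X\to X$ be a nearest neighbour cover of radius $0$, and let $\Xi$ be the set of patterns $\tilde x|_{\partial U}$ with $\tilde x\in\tilde X$ and $\pi\rho(\tilde x)|_U=y|_U$. Splicing shows that
\[
\lambda_U(y)=\{\rho(\tilde x)|_{U^c}:\ \tilde x\in\tilde X,\ \tilde x|_{\partial U}\in\Xi\}.
\]
There are finitely many possibilities for $\Xi$, which proves the first assertion.

Two different values of $\lambda_U$ are distinguished by whether they meet a suitable cylinder with coordinates in $U^c$. Moreover, $\lambda_U(y)$ meets this cylinder if and only if $y\in[U,K]$, where $K$ is the corresponding cylinder in $X$. Hence the level sets are in $\mathcal A_\pi$.

Conversely, consider a generator $[V,K]$. For a ball $B$ in $T$, the complement of $BQ$ is a disjoint union of branches $U_1,\dots,U_q$. For each $g\in\Gamma$ the sets $V$ and $Vg$ differ by a finite set. We can therefore take $B$ so large that each $U_i$ is contained in $V$ or disjoint from $V$, and that $K$ depends only on the coordinates in $BQ$.

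Suppose that $y,y'\in Y$ agree on $BQ$ and that $\lambda_{U_i}(y)=\lambda_{U_i}(y')$ whenever $U_i\subseteq V$. Let $x\in K$ satisfy $\pi(x)|_V=y|_V$. For each $U_i\subseteq V$ in turn we can change $x$ on $U_i$ alone, staying in $X$, so that $\pi(x)|_{U_i}$ becomes $y'|_{U_i}$. The result shows that $y'\in[V,K]$. Hence $[V,K]$ is a Boolean combination of cylinders and level sets.
\end{proof}

\begin{lemma}\label{exchange}
Let $U$ be a branch and assume that $\lambda_U(y)=\lambda_U(y')$. Let $y''$ be equal to $y'$ on $U$ and to $y$ on $U^c$. Then $y''\in Y$, and $\lambda_V(y'')=\lambda_V(y)$ for every branch $V$ which contains $U$ or is disjoint from $U$.
\end{lemma}
\begin{proof}
Choose $x\in\pi^{-1}(y)$. Since $x|_{U^c}\in\lambda_U(y')$, a change of $x$ on $U$ gives a preimage of $y''$ in $X$. The case $V\cap U=\emptyset$ is clear. When $V\supseteq U$,
\[
\lambda_V(y)=\{w|_{V^c}:\ w\in\lambda_U(y),\ \pi(w)|_{V\setminus U}=y|_{V\setminus U}\},
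\]
and the right-hand side does not change when $y$ is replaced by $y''$.
\end{proof}

\begin{lemma}\label{sft}
$\hat X$ is conjugate to an SFT.
\end{lemma}
\begin{proof}
For $y\in Y$ and $f\in F$, let $\gamma(y)_f$ consist of $(f^{-1}y)|_Q$ and the values $\lambda_U(f^{-1}y)$, where $U$ runs over both branches of each edge at $1$. This defines an $F$-equivariant map $\gamma:Y\to C^F$ with $C$ finite. The symbol $\gamma(y)_f$ records $y|_{fQ}$ and the values $\lambda_U(y)$ for the branches of the edges at $f$. By Lemma \ref{levels}, $\mathcal A_\pi$ consists of the preimages under $\gamma$ of the clopen subsets of $C^F$. So $\hat X$ is $F$-equivariantly homeomorphic to $\Sigma=\overline{\gamma(Y)}$.

Let $w\in C^F$ agree on each edge of $T$ with some element of $\gamma(Y)$. We claim that it then does so on each finite subtree. Suppose that $\gamma(y)=w$ on a subtree $T_0$, that $f'\notin T_0$ is adjacent to $f\in T_0$, and that $\gamma(y')=w$ on $\{f,f'\}$. Let $U$ be the branch of this edge which contains $f'$. As $\gamma(y)_f=\gamma(y')_f$, both $\lambda_U$ and $\lambda_{U^c}$ agree at $y$ and $y'$. Define $y''$ as in Lemma \ref{exchange}. That lemma, applied to $U$ and to $U^c$, shows that $\gamma(y'')$ equals $\gamma(y)$ on the side of $f$ and $\gamma(y')$ on the side of $f'$. So $\gamma(y'')=w$ on $T_0\cup\{f'\}$, and the claim follows by induction. Thus $\Sigma$ is an SFT over $F$.

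Let $c:\hat X\to C$ be the coordinate at $1$, and embed $\hat X$ in $C^\Gamma$ by $\omega\mapsto(c(g^{-1}\omega))_{g\in\Gamma}$. The image consists of those $w$ for which $w|_F\in\Sigma$ and $w_{fq}=c(q^{-1}f^{-1}\omega)$ for all $f\in F$ and $q\in Q$, where $\omega\in\hat X$ corresponds to $w|_F$. These are the $F$-translates of finitely many local conditions. The image is $\Gamma$-invariant, so it is also defined by their $\Gamma$-translates.
\end{proof}

\begin{thm}\label{main1}
Let $\Gamma$ be virtually free, and let $\pi:X\to Y$ and $\pi':X'\to Z$ be factor codes between sofic shifts over $\Gamma$. Then $\hat\pi:\hat X\to Y$ and $\hat\pi':\hat X'\to Z$ are covers. If $\phi:X\to X'$ and $\psi:Y\to Z$ are conjugacies with $\pi'\circ\phi=\psi\circ\pi$, there is exactly one homeomorphism $\hat\psi$ such that
\[
\xymatrix{\hat X\ar[d]_{\hat\pi}\ar[r]^{\hat\psi}&\hat X'\ar[d]^{\hat\pi'}\\ Y\ar[r]_\psi&Z}
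\]
commutes. It is a conjugacy, and $\hat\psi\circ\alpha=\alpha'\circ\psi$.
\end{thm}
\begin{proof}
The first assertion is trivial when $\Gamma$ is finite, and otherwise it is Lemma \ref{sft}. The rest follows from Lemma \ref{invariance} and Lemma \ref{rigid}.
\end{proof}

\begin{corollary}\label{exists}
Over a virtually free group, the construction turns every weakly canonical cover into a strongly canonical one. Applied to $\pi=\id_Y$, it gives a strongly canonical cover of every sofic shift $Y$.
\end{corollary}

\begin{remark}
The cover $\hat X$ remembers the fibres of $\pi$. Indeed, $\pi^{-1}(y)$ meets a clopen set $K$ if and only if $y\in[\Gamma,K]$. So there is a continuous equivariant map from $\hat X$ to the space of compact subsets of $X$ which takes $\alpha(y)$ to $\pi^{-1}(y)$. For a right-resolving presentation $G$ over $\mathbb Z$, Lemma 4.2 of \cite{Th1} turns this into a sliding block code $\hat X\to X_{G'}$ which takes $\alpha$ to Thomsen's section $\beta_G$.
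\end{remark}

\subsection{The case of the integers}

Let $\Gamma=\mathbb Z$, let $\sigma$ be the left shift, and let $(G,L_G)$ be a labeled graph without sinks or sources which presents $Y$. For $y\in Y$ let $D^y$ be the set of terminal vertices of the left-infinite paths labeled $y_{(-\infty,-1]}$. The right-resolving graph $\underline G$ of \cite{Th2} has the sets $D^y$ as vertices. It has an edge labeled $a$ from $D$ to the set of terminal vertices of the $a$-edges leaving $D$, whenever that set is non-empty.

\begin{corollary}\label{onesided}
Let $(G,L_G)$ and $(H,L_H)$ be arbitrary presentations of $Y$ and $Z$. Let $\phi:X_G\to X_H$ and $\psi:Y\to Z$ be conjugacies with $L_H\circ\phi=\psi\circ L_G$. There is a unique conjugacy $\underline\phi:X_{\underline G}\to X_{\underline H}$ with $L_{\underline H}\circ\underline\phi=\psi\circ L_{\underline G}$.
\end{corollary}
\begin{proof}
In the definition of $\mathcal A_\pi$, for $\pi=L_G$, allow only the sets $U=(-\infty,n]$. The proofs of Lemma \ref{invariance} and Lemma \ref{levels} apply to this smaller algebra and involve only left half-lines. The set $\lambda_{(-\infty,-1]}(y)$ consists of the right-infinite paths starting in $D^y$, so it carries the same information as $D^y$. The Stone space is therefore the closure of the set of paths $\alpha_G(y)$, $y\in Y$, where $\alpha_G(y)$ has label $y$ and vertices $D^{\sigma^k(y)}$.

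A finite path in $\underline G$ from $D^y$ with label $u$ occurs in $\alpha_G(y')$ for any $y'\in Y$ extending $y_{(-\infty,-1]}u$, and such a $y'$ exists. So the closure is $X_{\underline G}$, and Lemma \ref{rigid} applies.
\end{proof}

With $\pi=\id_Y$ the sets $\lambda_{(-\infty,-1]}(y)$ are the follower sets, and the same argument gives Krieger's theorem.

\begin{example}
Let $Y$ be the even shift and $\pi=\id_Y$. The value of $\lambda_U$ on a half-line tells whether the number of zeros before the nearest $1$ is even ($e$), odd ($o$) or infinite ($\infty$). So $\hat X$ is the edge shift of a graph whose vertices are the seven pairs $(p,q)\in\{e,o,\infty\}^2$ other than $(e,o)$ and $(o,e)$. The edges labeled $0$ interchange $e$ and $o$ in both coordinates. There is an edge labeled $1$ from $(p,e)$ to $(e,q)$ for all $p,q\in\{e,\infty\}$. The fixed point $0^\infty$ has seven preimages, against at most five in the four covers of the even shift displayed in \cite{Th1}.
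\end{example}

\section{Groups that are not virtually free}

Let $\pi:X\to Y$ be a cover. By a \emph{lift} of an automorphism $\psi$ of $Y$ we now mean any sliding block code $\tilde\psi:X\to X$ with $\pi\circ\tilde\psi=\psi\circ\pi$. We do not require it to be invertible.

\begin{thm}\label{main2}
Let $\Gamma$ be finitely generated and not virtually free. There is a strongly irreducible sofic shift $Y$ over $\Gamma$ such that for every cover of $Y$ some automorphism of $Y$ has no lift.
\end{thm}

We treat inaccessible groups and one-ended groups separately, and then reduce to these two cases. A \emph{ray} is an infinite simple path $R(0),R(1),\dots$ in the Cayley graph. Rays $R$ and $R'$ are in the same \emph{end} when for every finite set $K$ and all large $t$ some path from $R(t)$ to $R'(t)$ avoids $K$. Given finitely many pairs of rays in one end, we can therefore choose joining paths one after the other, each at an arbitrarily late time $t$, so that they are pairwise disjoint.

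\subsection{Networks and tests}

Fix $m\in\mathbb N$ and a finite set of labels, some of which are \emph{root labels}. A \emph{slot} is an element $p=(g,i)$ of $\Gamma\times\{1,\dots,m\}$, and $g$ is its \emph{site}. A \emph{network} gives each slot $p$ a label and up to three \emph{pointers} $f_1(p),f_2(p),f_3(p)$. A pointer from a slot at $g$ leads to a slot at $gs$, where $s\in S\cup\{1\}$ is its \emph{displacement}. A slot with a root label is a \emph{root}. A \emph{blank} slot has a fixed non-root label and no pointers. We also allow a site to be marked as \emph{void}, and then all its slots are blank. The networks form a full shift $\mathcal D^\Gamma$ over a finite alphabet $\mathcal D$.

Regarding the pointers as undirected edges, we get a graph of bounded degree on the slots. A component of this graph is \emph{critical} when it is finite, contains exactly one root, and has no slot whose site is within distance $1$ of a void site.

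A \emph{test} consists of a finite set of hidden values and a translation invariant rule. Whether the rule holds at a slot depends only on the labels, pointers and hidden values of that slot and the adjacent slots. A component \emph{passes} the test when its slots can be given hidden values such that the rule holds at all of them.

A \emph{flow} assigns an element of $\mathbb Z/3$ to each pointer, and the \emph{charge} of a slot is its outflow minus its inflow. By moving charge along paths one sees that a function on a finite component is the charge of a flow if and only if its sum is $0$. On an infinite component every function is a charge, by the same argument and compactness.

\begin{lemma}\label{sofic}
For any test, the set $Y$ of networks whose critical components all pass is a strongly irreducible sofic shift.
\end{lemma}
\begin{proof}
Equip a network with hidden values, a flow, and a mode $0$ or $1$ at each slot. Require that adjacent slots have the same mode, and that the rule of the test holds at each slot in mode $0$. At a slot in mode $1$ which is not within distance $1$ of a void site, require that the charge is non-zero if the slot is a root and zero otherwise. This defines an SFT. For every $j\ne1$ there are $j$ non-zero elements of $\mathbb Z/3$ with sum $0$. Hence a component can be put in mode $1$ if and only if it is not critical, and the SFT projects onto $Y$.

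Let $y,y'\in Y$ and let $P,P'$ be at distance at least $2$. Consider the network equal to $y$ on $P$, equal to $y'$ on $P'$, and void elsewhere. Each of its critical components is a critical component of $y$ or of $y'$, so it is in $Y$.
\end{proof}

When we construct networks below, no site is void and all slots not mentioned are blank.

\subsection{Inaccessible groups}

The group $\Gamma$ is \emph{accessible} when it acts without inversions on a tree, with finitely many orbits of edges, finite edge stabilizers, and vertex stabilizers that are finitely generated and have at most one end. The \emph{size} of an end is the supremum of the number of disjoint rays in it.

Thomassen and Woess proved that the Cayley graph of an inaccessible group has ends of arbitrarily large finite size, \cite[Theorem 1.1 and \S8]{TW}. By a theorem of Halin, \cite{H}, an end of finite size $k$ can be separated from any finite set $K$ by $k$ vertices outside $K$. Taking for $U$ these vertices together with the component of their complement which contains the end, we get the following.

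\begin{thm}[Halin, Thomassen and Woess]\label{tube}
Let $\Gamma$ be inaccessible. For arbitrarily large $k$ there are disjoint rays $R_1,\dots,R_k$ in one end with this property: for every finite $K\subseteq\Gamma$ there is a set $U\subseteq\Gamma\setminus K$ with $\#\partial U\le k$ which contains a tail of each $R_i$.
\end{thm}

We use the following test. Take $m=3$. A label is a \emph{gate}, meaning a function $\{0,1\}^2\to\{0,1\}$, marked as root or non-root. The hidden values are $0$, $1$ and $\bot$. The rule has two parts.
\begin{itemize}
\item[(G1)] The value of $p$ is $\bot$ if $f_1(p)$ or $f_2(p)$ has value $\bot$. Otherwise it is the gate of $p$ applied to the values of $f_1(p)$ and $f_2(p)$, where a missing pointer counts as $0$.
\item[(G2)] No root has value $0$.
\end{itemize}
On a finite component (G1) always has a solution. One gives the value $\bot$ to the slots from which a directed cycle of $f_1$- and $f_2$-pointers can be reached, and computes the other values recursively. If there is no such cycle, this is the only solution.

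\begin{prop}\label{inacc}
When $\Gamma$ is inaccessible, the shift $Y$ defined by this test has no cover to which all automorphisms lift.
\end{prop}
\begin{proof}
Suppose that $\pi:X\to Y$ is such a cover, with $X\subseteq A^\Gamma$ nearest neighbour and $\pi$ of radius $0$. Take rays as in Theorem \ref{tube}, set $\ell=\lfloor(k-2)/3\rfloor$ and $N=2^\ell$, and let $k$ be so large that
\begin{equation}\label{large}
2^N>(\#A)^k.
\end{equation}
We identify $\{0,1\}^{2\ell}$ with $\mathbb Z/N^2$. Our networks will depend on four parameters,
\[
a,a':\{0,1\}^\ell\to\{0,1\},\qquad j\in\mathbb Z/N^2,\qquad b:\mathbb Z/N^2\to\{0,1\}^\ell .
\]

\emph{A program.} Consider $3\ell+2$ one-bit registers: $2\ell$ address registers, $\ell$ data registers, a sum register and a scratch register. An instruction replaces the content of a register $i$ by a gate applied to the contents of $i$ and of another register $i'$. Any function $h$ of some of the registers can be added modulo $2$ to another register as follows. For each possible input $q$, compute in the scratch register, one input register at a time, whether the input equals $q$, and then add $h(q)$ times the result. Only the gates depend on $h$, not the sequence of pairs $(i,i')$.

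Start with $j$ in the address registers and $0$ in the others, and run three programs in this order.
\begin{itemize}
\item $\Pi_3$ adds $b(j)$ to the data registers.
\item $\Pi_2$ sets the sum register to $0$ and adds $a'(z)$ to it, where $z$ is the content of the data registers.
\item $\Pi_1$ adds $a(z)$ to the sum register.
\end{itemize}
In $\Pi_1$ we regard $a(z)$ as a function of both the data and the address, so that every register occurs in $\Pi_1$.

\emph{Its layout.} Assign the ray $R_i$ to register $i$, and put $p_i(t)=(R_i(t),1)$ for $0\le t\le t_3$, where $t_3$ is chosen below. For $t<t_3$ let $f_1(p_i(t))=p_i(t+1)$. Unless otherwise stated a gate copies its first input, so values travel towards $t=0$.

Each instruction gets its own time $t>0$, with later instructions at smaller times. An instruction with registers $(i,i')$ is realized by giving $p_i(t)$ its gate and letting $f_2(p_i(t))$ lead to $p_{i'}(t)$ through a chain of copying slots. These slots have index $3$ and lie along a path from $R_i(t)$ to $R_{i'}(t)$. The paths are chosen pairwise disjoint. The only root is $o=p_i(0)$ for the sum register $i$, and its gate negates the first input.

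First choose the times and paths for $\Pi_1$. Then choose $U_1$ by Theorem \ref{tube}, avoiding the sites of the gates of $\Pi_1$. Choose the times for $\Pi_2$ so late that from the smallest of them onwards all the rays stay in $U_1$. Let $t_2$ be larger than these times. For each address register $i$, the slot $(R_i(t_2),2)$ gets the constant gate equal to the $i$-th digit of $j$, and its $f_3$-pointer leads to $p_i(t_2)$.

Let $\mathcal G$ consist of these constant slots, the slots $p_i(t)$ with $t\le t_2$, and the chains of $\Pi_1$ and $\Pi_2$. It is finite and connected. Its pointers are independent of the parameters, and its labels depend on $(a,a',j)$.

\emph{An automorphism.} Call $g\in\Gamma$ \emph{active} in a network if the pointers on $g\mathcal G$ are the translates of those just described, and $go$ is a root with no other root within graph distance $2\#\mathcal G$. The sets $g\mathcal G$ for distinct active $g$ are disjoint. Whenever $g$ is active and $g\mathcal G$ carries the labels for parameters of the form $(a,a,j)$, let $\psi$ change them to the labels for $(a,a,j+1)$.

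This defines a sliding block code $\psi$ on $\mathcal D^\Gamma$. It changes neither pointers, roots nor void sites, so $\psi^{N^2}=\id$. Consider a critical component changed by $\psi$, and take a solution of (G1) on it after the change. The value of the root is $\bot$ or $1+a(z)+a(z)=1$, whatever lies outside $g\mathcal G$. So the component passes. Hence $\psi$ restricts to an automorphism of $Y$. Let $\tilde\psi$ be a lift, and let $r$ be a common radius for the powers $\tilde\psi^j$, $0\le j<N^2$.

\emph{The rest of the layout.} Choose $U_2$ by Theorem \ref{tube}, avoiding the $r$-neighbourhood of $\partial U_1$. Choose times for $\Pi_3$, larger than $t_2$, at which all the rays are in $U_2$, and let $t_3$ be larger still. For each address register $i$, the slots $(R_i(t),2)$ with $t_2<t\le t_3$ copy the digit of $j$ forward to $p_i(t_3)$. For the other registers $p_i(t_3)$ has the constant gate $0$. This completes a network $y(a,a',j,b)$. It has one critical component and no directed cycle of $f_1$- and $f_2$-pointers. By construction:
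\begin{itemize}
\item[(i)] $y(a,a',j,b)\in Y$ if and only if $a(b(j))=a'(b(j))$;
\item[(ii)] its restriction to $U_1^c$ depends only on $a$, and its restriction to $U_1$ does not depend on $a$;
\item[(iii)] its restriction to $U_2^c$ does not depend on $b$;
\item[(iv)] $\psi(y(a,a,j,b))=y(a,a,j+1,b)$.
\end{itemize}

\emph{The count.} Let $\Xi(a)$ be the set of patterns $x|_{\partial U_1}$, where $x\in X$ lies over one of these networks with first parameter $a$. By \eqref{large} there are more functions $a$ than patterns on $\partial U_1$. So we can fix an $a$ such that every element of $\Xi(a)$ also belongs to $\Xi(a'')$ for some $a''\ne a$.

For each $b$ choose $x_b\in X$ over $y(a,a,0,b)$. There is a set $\mathcal B$ of at least $N^{N^2}(\#A)^{-k}$ functions $b$ for which the $x_b$ agree on $\partial U_2$. By splicing and (iii) we may assume that they agree on all of $U_2^c$.

Fix $j$. By (iv) the point $\tilde\psi^j(x_b)$ lies over $y(a,a,j,b)$. By the choice of $U_2$, its pattern on $\partial U_1$ is the same for all $b\in\mathcal B$. This pattern belongs to $\Xi(a_j)$ for some $a_j\ne a$. Splicing along $\partial U_1$ and using (ii), we find that $y(a_j,a,j,b)\in Y$ for all $b\in\mathcal B$. Choose $z_j$ with $a_j(z_j)\ne a(z_j)$. By (i), $b(j)\ne z_j$ for all $b\in\mathcal B$.

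This holds for every $j$, so $\#\mathcal B\le(N-1)^{N^2}$. Hence
\[
(\#A)^{-k}\le(1-1/N)^{N^2}<2^{-N},
\]
contradicting \eqref{large}.
\end{proof}

\subsection{One-ended groups}

In this subsection $\Gamma$ has one end. We make no assumption on its word problem, so the computations we draw must be able to read relations off the Cayley graph. The first lemma supplies the wires for this. Its averaging step is that of Coulhon and Saloff-Coste, \cite{CS}.

\begin{lemma}\label{rays}
There is a $c\in\mathbb N$ with the following property. Let $t_0,\dots,t_I\in\Gamma$, and assume that for all $r$ each ball of radius $r$ contains $t_i$ for at most $4r+3$ indices $i$. Then there are rays $R_i$ with $R_i(0)=t_i$ such that no vertex lies on more than $c$ of them.
\end{lemma}
\begin{proof}
A finitely generated group which is not virtually cyclic has $\#B(1,r)\ge\epsilon r^2$ for some $\epsilon\in(0,1]$ and all $r$. This follows from the form of Gromov's theorem in \cite{DW} and the growth formula in \cite{Ba}. Take $c\ge1024/\epsilon$. We claim that a finite set $P$ contains $t_i$ for at most $c\,\#\partial P$ indices.

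For $t\in P$ let $r=r(t)\ge0$ be the largest integer with $\#(P\cap B(t,r))\ge\epsilon r^2/8$. Then $\#(P\cap B(t,r))\ge\epsilon(r+1)^2/32$, while
\[
\#(P\cap B(t,2r+1))<\epsilon(2r+1)^2/8\le\tfrac12\#B(1,r+1).
\]
So for each $p\in P\cap B(t,r)$ at least half of the elements $h\in B(1,r+1)$ satisfy $ph\notin P$. By averaging, one $h$ works for at least half of these $p$. Fix a geodesic word for $h$. The paths it traces from these points all meet $\partial P\cap B(t,2r)$ before their last vertex, and each point is met in this way by at most $r+1$ of them. Therefore
\[
\#(\partial P\cap B(t,2r))\ge\epsilon(r+1)/64 .
\]
Choose pairwise disjoint balls $B(u_\nu,2r_\nu)$, with $u_\nu\in P$ and $r_\nu=r(u_\nu)$, greedily in order of decreasing radius. The balls $B(u_\nu,4r_\nu)$ cover $P$. The number of indices is thus at most $\sum_\nu(16r_\nu+3)\le(1024/\epsilon)\#\partial P$, as claimed.

Let $B$ be a ball containing all the $t_i$. Suppose that a finite set $C$ meets every path from some subfamily of the $t_i$ to $B^c$. Let $P$ be the set of endpoints of the paths which start in the subfamily and do not meet $C$ before their last vertex. Then $P$ is finite, it contains the subfamily, and $\partial P\subseteq C$. So the subfamily has at most $c\,\#C$ members. By the max-flow min-cut theorem there are simple paths from all the $t_i$ to $B^c$ which use no vertex more than $c$ times. Let $B$ grow and pass to a limit.
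\end{proof}

Let $F$ be the free group with the letters of $S$ as a basis, and let $\mathcal N$ be the kernel of $F\to\Gamma$. Call a word $s_1\cdots s_\ell\in\mathcal N$, with $s_i\in S$, \emph{taut} if the distance between $s_1\cdots s_i$ and $s_1\cdots s_j$ is $\min(j-i,\ell-j+i)$ for all $0\le i<j\le\ell$. The taut words generate $\mathcal N$ as a normal subgroup. Indeed, the relations of length two are taut, and modulo these a relation which is not taut is cut by a shortcut into two shorter ones. A ball of radius $r$ contains at most $4r+1$ vertices of the loop traced by a taut word.

Let $V_0,V_1,\dots$ be an effective list of the recursively enumerable sets of pairs $(n,E)$, where $n\ge0$ is an integer and $E\subseteq F$ is finite. Set
\[
D=\{n:\ (n,E)\in V_n\text{ for some }E\subseteq\mathcal N\}.
\]
The \emph{letters} are the elements of $S$ and the five symbols $\bullet$, $\natural$, $[$, $]$, $\square$. Let $L$ be the set of words
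\[
\bullet^n\,\natural\,[w_1]\cdots[w_q],\qquad w_i\in S^*,
\]
such that for some $(n,E)\in V_n$ the set $E$ lies in the normal closure of $w_1,\dots,w_q$ in $F$. Then $L$ is recursively enumerable.

We use the standard simulation of Turing machines by Wang tiles, cf. \cite{R}. The colours include the letters and three special colours $\mathsf l,\mathsf r,\mathsf t$. A \emph{frame} is a tiling of a rectangle with $\mathsf l$ on the left side, $\mathsf r$ on the right side, $\mathsf t$ on the top, and letters on the bottom. There is a finite set of tiles such that the bottom word of every frame is $u\square^j$ for some $u\in L$ and $j\ge0$, and every $u\in L$ occurs in this way. By recording in the colours which sides of the rectangle a tile touches, we can also arrange the following.
\begin{itemize}
\item $\mathsf l,\mathsf r,\mathsf t$ and the letters occur only as west, east, north and south colours, respectively.
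\item Of two horizontally matching tiles, both or neither carry $\mathsf t$, and both or neither carry a letter.
\item Of two vertically matching tiles, both or neither carry $\mathsf l$, and both or neither carry $\mathsf r$.
\end{itemize}

Now consider networks with $m=3c+1$. A slot is either a \emph{node}, labeled by a tile, or a \emph{wire}, labeled by four colours of which opposite ones are equal. Blank slots are wires. The root labels are two extra copies, \emph{on} and \emph{off}, of each node label which carries both $\mathsf l$ and a letter.

Let $\mathsf E(p)$ be the first node among $f_1(p),f_1^2(p),\dots$, and let $\mathsf N(p)$ be the first node among $f_2(p),f_2^2(p),\dots$. Let $\mathsf C(p)$ be the first node carrying a closing bracket among $f_1(p),f_1^2(p),\dots$. These are partially defined maps. A component is \emph{lawful} when it satisfies the following.
\begin{itemize}
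\item[(L1)] $f_1$ and $f_2$ are injective. When $f_1(p)$ is defined, its west colour is the east colour of $p$. When $f_2(p)$ is defined, its south colour is the north colour of $p$.
\item[(L2)] If a node $p$ carries $s\in S$, then $f_1(p)$ is a node and the displacement is $s$. If it carries an opening bracket, then $f_1(p)$ is a node, $f_3(p)$ is defined, and both displacements are $1$.
\item[(L3)] Let $p$ be a node. Then $\mathsf E(p)$ is defined unless $p$ carries $\mathsf r$, and $\mathsf N(p)$ is defined unless $p$ carries $\mathsf t$. If $p$ carries neither, $\mathsf{EN}(p)$ and $\mathsf{NE}(p)$ are defined and equal. If $p$ carries an opening bracket, $\mathsf C(p)$ and $f_3(p)$ are defined and equal.
\end{itemize}

\begin{lemma}\label{test}
There is a test which a critical component fails if and only if it is lawful and its root is on.
\end{lemma}
\begin{proof}
Each condition in (L3) says, for the slots $p$ with certain labels, that $u(p)$ and $u'(p)$ are defined and equal. Here $u$ and $u'$ belong to
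\[
\mathcal M=\{\id,\mathsf E,\mathsf N,\mathsf C,f_3,\mathsf{EN},\mathsf{NE}\}.
\]
Each $u\ne\id$ in $\mathcal M$ is $v\circ M$, where $v\in\mathcal M$ and $M$ is the first visit, along some $f_i$, to a set $\Lambda$ of labels.

The hidden values consist of a flow and of values $\xi_u(p)\in\{0,1,\bot\}$ for $u\in\mathcal M$, with $\xi_{\id}(p)\ne\bot$. For $u=v\circ M$ we require that
\[
\xi_u(p)=\begin{cases}\bot&\text{if $f_i(p)$ is undefined},\\ \xi_v(f_i(p))&\text{if the label of $f_i(p)$ is in $\Lambda$},\\ \xi_u(f_i(p))&\text{otherwise}.\end{cases}
\]
This forces $\xi_u(p)=\xi_{\id}(u(p))$ whenever $u(p)$ is defined. Conversely, every choice of $\xi_{\id}$ extends to a solution with $\xi_u(p)=\bot$ whenever $u(p)$ is undefined.

Call $p$ \emph{faulty} if (L1) or (L2) fails at $p$, or if (L3) requires $u(p)=u'(p)$ while $\xi_u(p)$ and $\xi_{u'}(p)$ are not one and the same element of $\{0,1\}$. This is a local condition. A solution with a faulty slot exists if and only if the component is not lawful. Finally, require that a slot which is not faulty has charge $1$ if it is a root which is on, and charge $0$ otherwise. Such a flow exists if and only if the root is off or some slot is faulty.
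\end{proof}

Let $Y$ be the shift defined by this test. Say that a root $o$ has \emph{input} $n$ when $o,f_1(o),\dots,f_1^n(o)$ are nodes whose letters spell $\bullet^n\natural$. Let $\psi_n$ be the involution of $\mathcal D^\Gamma$ which interchanges on and off at every root with input $n$. It is a sliding block code, and a local rule for it can be computed from $n$.

\begin{lemma}\label{input}
$\psi_n(Y)\subseteq Y$ if and only if $n\notin D$.
\end{lemma}
\begin{proof}
By Lemma \ref{test} it suffices to prove two things. First, a lawful critical component with input $n$ forces $n\in D$. Second, when $n\in D$ there is a network whose only critical component is lawful and has input $n$.

Consider a lawful critical component whose root $o$ has input $n$. By (L1) the maps $\mathsf E$ and $\mathsf N$ are injective on nodes, and they connect matching tiles. The root is not the image of a node under either of them. Since the component is finite, (L3) gives $I$ and $J$ such that $\mathsf E^I(o)$ carries $\mathsf r$ and $\mathsf N^J(o)$ carries $\mathsf t$. Put $p_{ij}=\mathsf E^i\mathsf N^j(o)$. Induction on $j$, using (L3) and the properties of the tiles, shows that $p_{ij}$ is defined for $i\le I$ and $j\le J$, that $\mathsf N(p_{ij})=p_{i,j+1}$ for $j<J$, and that the tiles at the $p_{ij}$ form a frame.

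Apart from trailing symbols $\square$, its bottom word is an element $\bullet^n\natural[w_1]\cdots[w_q]$ of $L$. If the opening bracket of $[w_i]$ has site $g$, then the closing bracket has site $gw_i$ by (L2). By (L3) the closing bracket is the target of $f_3$, so its site is $g$. Thus all $w_i$ are in $\mathcal N$, and $n\in D$.

Now let $n\in D$. There are taut words $w_1,\dots,w_q$ such that $\bullet^n\natural[w_1]\cdots[w_q]\in L$. Choose a frame for this word, with columns $0,\dots,I$ and rows $0,\dots,J$. We give its bottom letters sites $t_0,\dots,t_I$, in pieces.
\begin{itemize}
\item The letters of $\bullet^n\natural$ are placed along a geodesic.
\item For a block $[s_1\cdots s_\ell]$ we choose $g\in\Gamma$, and place both brackets at $g$ and $s_i$ at $gs_1\cdots s_{i-1}$.
\item Each $\square$ is a piece by itself.
\end{itemize}
Put the pieces at mutual distance more than $2(I+1)$. A ball which meets two pieces then has radius more than $I+1$, so the hypothesis of Lemma \ref{rays} holds. Let $R_0,\dots,R_I$ be the resulting rays.

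Since $\Gamma$ has one end, we can choose times $0=\tau_0<\dots<\tau_{J+1}$ and, for $i<I$ and $j\le J$, times $\tau_{ij}\in(\tau_j,\tau_{j+1})$ and pairwise disjoint paths $P_{ij}$ from $R_i(\tau_{ij})$ to $R_{i+1}(\tau_{ij})$. The tile in position $(i,j)$ is placed on a node at $R_i(\tau_j)$, and the node $(0,0)$ is the only root.

Join vertically adjacent nodes by a chain of wires with $f_2$-pointers along $R_i$. Join consecutive bottom nodes in the same piece by a single $f_1$-pointer. Join any other nodes $(i,j)$ and $(i+1,j)$ by a chain of wires with $f_1$-pointers which runs out along $R_i$, across $P_{ij}$, and back along $R_{i+1}$. Each chain carries the colour shared by its two tiles. Let $f_3$ lead from each opening bracket to the matching closing bracket.

At any site we have used at most three slots for each ray through it, and one for a path $P_{ij}$. So $m=3c+1$ slots suffice. The resulting component is lawful and has input $n$.
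\end{proof}

\begin{prop}\label{oneend}
When $\Gamma$ has one end, the shift $Y$ has no cover to which all automorphisms lift.
\end{prop}
\begin{proof}
Suppose that $\pi:X\to Y$ is such a cover, with $X\subseteq A^\Gamma$ nearest neighbour and $\pi$ of radius $0$. Regard $X$ as the subset of $A^F$ defined by the clopen conditions
\begin{equation}\label{conditions}
(x_g,x_{gs})\in A_s,\qquad x_{gw}=x_g\qquad(g\in F,\ s\in S,\ w\in\mathcal N).
\end{equation}
Every sliding block code $X\to A^\Gamma$ is the restriction of a code $\Phi:A^F\to A^F$ given by a local rule. Conversely, every such $\Phi$ preserves the identities $x_{gw}=x_g$ taken together. We read the local rule of $\psi_n$ over $F$ as well. Then $\Phi(X)\subseteq X$ and $\pi\circ\Phi=\psi_n\circ\pi$ on $X$ if and only if all $x\in X$ satisfy
\begin{equation}\label{goal}
(\Phi(x)_1,\Phi(x)_s)\in A_s\ \text{ for all }s\in S,\qquad \pi(\Phi(x))_1=\psi_n(\pi(x))_1 .
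\end{equation}
This is a clopen condition. By compactness, it holds on $X$ if and only if it follows from finitely many of the conditions \eqref{conditions}.

Let $V$ be the set of pairs $(n,E)$ such that, for some local rule $\Phi$, \eqref{goal} follows from finitely many nearest neighbour conditions and finitely many identities $x_{gw}=x_g$ with $w\in E$. Each such implication is a finite check, so $V$ is recursively enumerable. Say $V=V_{n_0}$.

If $(n,E)\in V$ for some $E\subseteq\mathcal N$, then $\psi_n(Y)\subseteq Y$, and so $n\notin D$ by Lemma \ref{input}. If $n\notin D$, then $\psi_n$ is an automorphism of $Y$. It has a lift by assumption, and hence $(n,E)\in V$ for some $E\subseteq\mathcal N$. For $n=n_0$ this says that $n_0\in D$ if and only if $n_0\notin D$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

By Lemma \ref{sofic} and Proposition \ref{inacc} we may assume that $\Gamma$ is accessible. Consider an action on a tree as in the definition. If all vertex stabilizers were finite, $\Gamma$ would be virtually free, cf. \cite[Chapter IV]{DD}. So some vertex $v$ has a one-ended stabilizer $H$.

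Let $Y_H$ be the shift over $H$ from Proposition \ref{oneend}, and set
\[
Y=\{y:\ (g^{-1}y)|_H\in Y_H\text{ for all }g\in\Gamma\}.
\]
Working coset by coset, we see that $Y$ is sofic and strongly irreducible. In the same way each automorphism $\psi$ of $Y_H$ gives an automorphism $\psi^\Gamma$ of $Y$ with $\psi^\Gamma(y)|_H=\psi(y|_H)$. Suppose that all automorphisms of $Y$ lift to a cover $\pi:X\to Y$, with $X\subseteq A^\Gamma$ nearest neighbour and $\pi$ of radius $0$. We shall construct a cover of $Y_H$ with the same property.

For an edge $e$ at $v$, let $\Gamma_e$ be the set of $g\in\Gamma$ such that the segment from $v$ to $gv$ begins with $e$. These sets partition $\Gamma\setminus H$, and $h\Gamma_e=\Gamma_{he}$ for $h\in H$. If $g\in\partial\Gamma_e$, then $g^{-1}e$ lies on one of the segments from $v$ to $sv$, $s\in S$. Since edge stabilizers are finite, $\partial\Gamma_e$ is finite. The edges at $v$ form finitely many $H$-orbits, with representatives $e_1,\dots,e_q$ and finite stabilizers $H_1,\dots,H_q$. Hence
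\[
\tilde H=H\cup\bigcup_e\partial\Gamma_e
\]
is a finite union of $H$-orbits, and $A^{\tilde H}$ is a full shift over $H$.

Every edge of the Cayley graph lies within $\tilde H$ or within some $\Gamma_e$. So $x'\in A^{\tilde H}$ extends to an element of $X$ if and only if it obeys the nearest neighbour conditions within $\tilde H$ and each $x'|_{\partial\Gamma_e}$ has an extension to $\Gamma_e$ obeying them there. Thus $X'=\{x|_{\tilde H}:x\in X\}$ is an SFT over $H$.

Let $W$ be the SFT over $H$ whose points mark, for each $i$, exactly one element of each coset $hH_i$. A point $w\in W$ selects for each edge $e$ at $v$ an element $h_e\in H$ with $h_ee_i=e$ for the appropriate $i$. Fix an admissible extension to $\Gamma_{e_i}$ of each pattern on $\partial\Gamma_{e_i}$ which has one. For $(x',w)\in X'\times W$, extend $x'$ to each $\Gamma_e$ by the $h_e$-translate of the fixed extension of $(h_e^{-1}x')|_{\partial\Gamma_{e_i}}$. This defines a continuous $H$-equivariant map $\iota:X'\times W\to X$ with $\iota(x',w)|_{\tilde H}=x'$.

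The map $(x',w)\mapsto\pi(x')|_H$ is a cover of $Y_H$. If $\psi$ is an automorphism of $Y_H$ and $\tilde\psi$ is a lift of $\psi^\Gamma$ to $X$, then
\[
(x',w)\mapsto\big(\tilde\psi(\iota(x',w))|_{\tilde H},\,w\big)
\]
is a lift of $\psi$ to $X'\times W$. This contradicts Proposition \ref{oneend}. \qed

\medskip

Corollary \ref{exists} and Theorem \ref{main2} combine to the following characterization.

\begin{thm}\label{main3}
For a finitely generated group $\Gamma$ the following are equivalent.
\begin{itemize}
\item[a)] $\Gamma$ is virtually free.
\item[b)] There is a strongly canonical cover for the sofic shifts over $\Gamma$.
\item[c)] There is a weakly canonical cover for the sofic shifts over $\Gamma$.
\item[d)] Every strongly irreducible sofic shift over $\Gamma$ has a cover to which all its automorphisms lift.
\end{itemize}
\end{thm}
\begin{proof}
Corollary \ref{exists} gives a) $\Rightarrow$ b). The implications b) $\Rightarrow$ c) $\Rightarrow$ d) are immediate, and d) $\Rightarrow$ a) is Theorem \ref{main2}.
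\end{proof}

In particular, the canonicity of the future cover and of the Fischer cover has no analogue over $\mathbb Z^d$ for any $d\ge2$.

\begin{thebibliography}{WWWW}

\bibitem[AB]{AB} N. Aubrun and M.-P. B\'eal, {\em Sofic tree-shifts}, Theory Comput. Syst. {\bf 53} (2013), 621--644.

\bibitem[Ba]{Ba} H. Bass, {\em The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. {\bf 25} (1972), 603--614.

\bibitem[BHL]{BHL} K. A. Brix, J. B. Hume and X. Li, {\em Minimal covers with continuity-preserving transfer operators for topological dynamical systems}, arXiv:2408.11917.

\bibitem[C]{C} T. M. Carlsen, {\em On $C^*$-algebras associated with sofic shifts}, J. Operator Theory {\bf 49} (2003), 203--212.

\bibitem[CS]{CS} T. Coulhon and L. Saloff-Coste, {\em Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana {\bf 9} (1993), 293--314.

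\bibitem[DD]{DD} W. Dicks and M. J. Dunwoody, {\em Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem[DW]{DW} L. van den Dries and A. J. Wilkie, {\em Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra {\bf 89} (1984), 349--374.

\bibitem[H]{H} R. Halin, {\em \"Uber die Maximalzahl fremder unendlicher Wege in Graphen}, Math. Nachr. {\bf 30} (1965), 63--85.

\bibitem[JV]{JV} E. Jeandel and P. Vanier, {\em Hardness of conjugacy, embedding and factorization of multidimensional subshifts}, J. Comput. System Sci. {\bf 81} (2015), 1648--1664.

\bibitem[KM]{KM} S. Kass and K. Madden, {\em A sufficient condition for non-soficness of higher-dimensional subshifts}, Proc. Amer. Math. Soc. {\bf 141} (2013), 3803--3816.

\bibitem[Kr1]{Kr1} W. Krieger, {\em On sofic systems I}, Israel J. Math. {\bf 48} (1984), 305--330.

\bibitem[Kr2]{Kr2} W. Krieger, {\em On sofic systems II}, Israel J. Math. {\bf 60} (1987), 167--176.

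\bibitem[KL]{KL} D. Kuske and M. Lohrey, {\em Logical aspects of Cayley-graphs: the group case}, Ann. Pure Appl. Logic {\bf 131} (2005), 263--286.

\bibitem[R]{R} R. M. Robinson, {\em Undecidability and nonperiodicity for tilings of the plane}, Invent. Math. {\bf 12} (1971), 177--209.

\bibitem[TW]{TW} C. Thomassen and W. Woess, {\em Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B {\bf 58} (1993), 248--268.

\bibitem[Th1]{Th1} K. Thomsen, {\em On the future cover of a sofic shift}, arXiv:2512.01368.

\bibitem[Th2]{Th2} K. Thomsen, {\em The extended future cover and desynchronization of sofic shifts}, arXiv:2603.09593.

\end{thebibliography}
\end{document}
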